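\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The algebraic Montgomery--Yang problem for all $b_2$]
{The algebraic Montgomery--Yang problem for arbitrary second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jo, Park and Park proved that a projective surface with quotient
singularities, simply connected smooth locus and $b_2=1$ has at most three
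singular points. We solve the problem for every value of $b_2$: the maximal
number of singular points is exactly $\max\{2b_2+1,\,3b_2-2\}$. For
$b_2\ge 4$ the maximum stays the same when arbitrary normal singularities are
allowed. This determines the maximal number of exceptional orbits of a
pseudofree Sasakian structure on every simply connected $5$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

A smooth circle action on a closed manifold is called \emph{pseudofree} if it
has no fixed points and is free outside finitely many orbits, the
\emph{exceptional orbits}. Montgomery and Yang \cite{MY} found pseudofree
actions on homotopy $7$-spheres with arbitrarily many exceptional orbits, and
asked what happens in dimension $5$. The orbit space is then a
$4$-dimensional orbifold with one singular point for each exceptional orbit.
Its smooth locus is simply connected whenever the $5$-manifold is. This leads
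to the following question on algebraic surfaces.
\begin{quote}
\emph{How many singular points can a normal projective surface $S$ with given
second Betti number have, if its smooth locus $S^0$ is simply connected?}
\end{quote}
We write $n(S)$ for the number of singular points of $S$.

The $5$-sphere corresponds to $b_2(S)=1$. For this case, with quotient
singularities, Koll\'ar conjectured that $n(S)\le 3$ (\cite{Kol}, Conjecture
30). His conjecture is known as the algebraic Montgomery--Yang problem. Hwang
and Keum reduced it to rational surfaces with cyclic singularities and ample
canonical divisor \cite{HK2,HK4,HK5}, and constructed series of such surfaces
with up to three singular points \cite{HK3}. Jo, Park and Park \cite{JPP}
recently completed the proof, using Donaldson's diagonalization theorem.

For larger $b_2$, the bounds we know of assume a sign for the canonical
divisor. For quotient singularities, the orbifold Bogomolov--Miyaoka--Yau
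inequality gives $n(S)\le 2b_2(S)+4$ if $K_S$ or $-K_S$ is nef
\cite{Miy,Meg,KeM}, and Liu and Xie \cite{LX} proved that
$n(S)\le 2b_2(S)+2$ if $-K_S$ is ample. Without some hypothesis there is no
bound, already for nodal surfaces with $b_2=2$.

We answer the question with no assumption on $K_S$.

\begin{theorem}\label{main}
Let $S$ be a normal projective surface with quotient singularities such that
$\pi_1(S^0)=1$, and put $b=b_2(S)$. Then
$$n(S)\le\max\{2b+1,\;3b-2\}.$$
Moreover, if $n(S)>2b+1$, then there is a morphism $S\to\PP^1$ with general
fibre $\PP^1$.
\end{theorem}

The bound is attained for every $b$, so the maxima are
$3,5,7,10,13,16,\ldots$

\begin{theorem}\label{sharp}
For each $b\ge1$ there is a rational surface $S$ with cyclic singularities,
$\pi_1(S^0)=1$, $b_2(S)=b$ and $n(S)=\max\{2b+1,\,3b-2\}$.
\end{theorem}

Next we drop the restriction on the singularities. They need not be log
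canonical or rational.

\begin{theorem}\label{normal}
Let $S$ be any normal projective surface with $\pi_1(S^0)=1$, and put
$b=b_2(S)$. Then
$$n(S)\le\max\{2b+2,\;3b-2\}.$$
In particular, for $b\ge4$ the maximum of $n(S)$ is exactly $3b-2$.
\end{theorem}

\begin{remark}
For $b\le3$ the bound in Theorem \ref{normal} exceeds the one in Theorem
\ref{main} by $1$. The difference comes from a single configuration with
$b_2=1$, described in Theorem \ref{structure}(2), which we do not exclude
here.
\end{remark}

The circle actions that come from projective surfaces are the Reeb actions of
quasi-regular Sasakian structures \cite{BG}. We call such a structure
pseudofree if its Reeb action is pseudofree.

\begin{theorem}\label{sasaki}
Let $M$ be a closed simply connected $5$-manifold, and put $k=b_2(M)$. Then
$M$ has a pseudofree Sasakian structure if and only if $H_2(M,\ZZ)$ is torsion
free. In that case the maximal number of exceptional orbits of such a
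structure is
$$\max\{2k+3,\;3k+1\}.$$
For instance, it is $5$ for $S^2\times S^3$.
\end{theorem}

The new part of Theorem \ref{sasaki} is the value of the maximum. We prove no
upper bound for general smooth actions, and for $k\ge1$ the bound above is
false for them (Remark \ref{smooth}).

The proof starts from a minimal model program, as in \cite{LX}. We put the
non-quotient singularities into a boundary divisor, and we use the fundamental
group in place of the positivity of $-K_S$. For quotient singularities two
cases survive the numerical arguments. One has $b_2=1$ and four singular
points; for it we use \cite{JPP}, which we do not reprove. The other has
$b_2=2$, nef canonical divisor, and six singular points of orders
$2,2,3,3,5,5$. These orders, with the same intersection lattice and the same
Chern numbers, occur on $(\PP^1\times\PP^1)/\mathfrak A_5$, so a different
argument is needed. In Section 4 we show that Riemann--Roch forces a foliation
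on such a surface, and that the foliation has no singularities. Nonabelian
Hodge theory then gives a nontrivial local system on $S^0$.

\medskip
All surfaces in this paper are complex.

\section{Preliminaries}

\begin{notation}
The topological Euler number is denoted by $e$. For a quotient singularity
$x$ we write $G_x$ for its local fundamental group, and call $|G_x|$ the
\emph{order} of $x$. The order of the abelianization $G_x^{ab}$ is the
absolute value of the determinant of the intersection matrix of a resolution
of $x$. We call $x$ \emph{odd} if $|G_x^{ab}|$ is odd. An odd singular point
has order $3$, $5$, or at least $7$. For a surface $U$ with quotient
singularities we put
$$\eorb(U)=e(U)-\sum_{x\in \mathrm{Sing}(U)}\Bigl(1-\frac1{|G_x|}\Bigr).$$
\end{notation}

In the next two lemmas $S$ is a normal projective surface and $Y\to S$ is a
resolution which is an isomorphism over $S^0$. Its exceptional divisor $E$ has
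simple normal crossings and $r$ irreducible components. The arguments are
standard; compare \cite{Kol,HK2} for $b_2=1$.

\begin{lemma}\label{top}
\begin{enumerate}
\item If $b_1(Y)=0$, then $b_1(S)=b_3(S)=0$ and
$b_2(S)=b_2(Y)-r+b_1(E)$. In particular $e(S)=b_2(S)+2\ge3$.
\item Let $p$ be a prime with $H_1(S^0,\FF_p)=0$. Then $p$ divides
$|G_x^{ab}|$ for at most $b_2(S)$ quotient singularities $x$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With rational coefficients there is an exact sequence
\begin{multline*}
0\to H^1(S)\to H^1(Y)\to H^1(E)\to H^2(S)\\
\to H^2(Y)\to H^2(E)\to H^3(S)\to H^3(Y).
\end{multline*}
The map $H^2(Y)\to H^2(E)$ is onto because $E$ is negative definite.

(2) The map $\pi_1(S^0)\to\pi_1(Y)$ is onto. So $H_1(Y,\FF_p)=0$, and
$H_2(Y,\FF_p)$ has dimension $b_2(Y)$. The exact sequence
\begin{equation}\label{pair}
H_2(Y)\to H_2(Y,S^0)\cong H^2(E)\to H_1(S^0)
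\end{equation}
with coefficients in $\FF_p$ shows that the components of $E$ span an
$r$-dimensional subspace $W\subset H_2(Y,\FF_p)$. Each point $x$ with $p$
dividing $|G_x^{ab}|$ contributes at least one dimension to the radical of
$W$. This radical lies in $W^\perp$, which has dimension
$b_2(Y)-r\le b_2(S)$.
\end{proof}

\begin{lemma}\label{class}
Assume that $S$ has quotient singularities, $H_1(S^0,\ZZ)=0$ and $p_g(Y)=0$.
Then $\Cl(S)=H^2(S^0,\ZZ)$ is the dual lattice of $\Pic(S)$, and
$\Cl(S)/\Pic(S)$ is the direct sum of the local class groups. For the
intersection form modulo $\ZZ$, the summands are nondegenerate and mutually
orthogonal.
\end{lemma}

\begin{proof}
The lattice $\Pic(Y)=H^2(Y,\ZZ)$ is unimodular. Let $R$ be the sublattice
spanned by the components of $E$. By \eqref{pair}, the map $\Pic(Y)\to R^*$ is
onto, so $R$ is primitive. We have $\Cl(S)=\Pic(Y)/R=H^2(S^0,\ZZ)$ because
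$H_1(E,\ZZ)=0$, and $\Pic(S)=R^\perp$ because the singularities are rational.
Hence $\Cl(S)=\Pic(S)^*$, and $\Cl(S)/\Pic(S)\cong R^*/R$ with the sign of the
discriminant form reversed.
\end{proof}

We will use the following known results.

\begin{theorem}\label{bmy}
Let $(T,B)$ be a projective dlt surface pair with $B$ reduced, possibly zero.
\begin{enumerate}
\item {\rm(\cite{Miy,Meg})} If $K_T+B$ is nef, then
$0\le(K_T+B)^2\le3\eorb(T\setminus B)$.
\item {\rm(\cite{KeM}, 9.2)} If $\rho(T)=1$ and $-(K_T+B)$ is ample, then
$\eorb(T\setminus B)\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{planes}
Let $T$ be a projective surface with quotient singularities and with the Betti
numbers of $\PP^2$.
\begin{enumerate}
\item {\rm(\cite{HK1,Bel})} Either $n(T)\le4$, or the singularities of $T$ are
$3A_1+2A_3$.
\item {\rm(\cite{JPP}, Theorem 1.2)} If $\pi_1(T^0)=1$, then $n(T)\le3$.
\end{enumerate}
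\end{theorem}

A projective surface $S$ with quotient singularities is a complex orbifold
whose line bundles are the sheaves $\OO(L)$, $L\in\Cl(S)$. Its orbifold
cotangent bundle $\Omega$ has $c_1(\Omega)=K_S$ and $c_2(\Omega)=\eorb(S)$.

\begin{theorem}\label{orb}
Let $S$ be a projective surface with quotient singularities, and let $V$ be an
orbifold vector bundle on $S$.
\begin{enumerate}
\item {\rm(Riemann--Roch, \cite{Kaw})}
$$\chi(V)=\int_S\mathrm{ch}(V)\,\mathrm{td}(S)
+\sum_x\frac1{|G_x|}\sum_{1\ne g\in G_x}
\frac{\mathrm{tr}(g\,|\,V_x)}{\det(1-g\,|\,\Omega_x)}.$$
\item {\rm(Bogomolov--Sommese vanishing, \cite{GKKP}, Theorem 7.2)} If there is
a nonzero map $\OO(N)\to\Omega$, then $N$ is not big.
\item {\rm(\cite{Sim}; \cite{GKPT}, Theorem 6.3)} If $(V,\theta)$ is a Higgs
bundle which is stable with respect to an ample class, and
$\mathrm{ch}_1(V)$ and $\mathrm{ch}_2(V)$ vanish, then $\pi_1(S^0)$ has an
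irreducible complex representation of the same rank as $V$.
\end{enumerate}
\end{theorem}

\section{Surfaces with a ruling}

A \emph{ruling} is a proper morphism onto a smooth curve with general fibre
$\PP^1$. A fibre is \emph{multiple} if the multiplicities of its components
have a common divisor greater than $1$. On a singular surface this can happen.

\begin{lemma}\label{fibre}
Let $V$ be a normal complex surface, and let $V\to Z$ be a ruling or a proper
bimeromorphic morphism onto a smooth surface. Let $F$ be a one-dimensional
fibre with $k$ irreducible components, containing $m$ singular points of $V$.
\begin{enumerate}
\item We have $m\le2k$.
\item For a ruling, $m\le2k-1$ if $F$ is not multiple.
\item For a ruling, $m\le2k-2$ if $F$ has a component of multiplicity $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the preimage of $F$ on the minimal resolution $W$ of $V$. It is a
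tree of smooth rational curves with simple normal crossings, and it remains so
when a $(-1)$-curve is blown down. Thus a $(-1)$-curve in $B$ meets at most
two other components. It is not contracted by $W\to V$, so its image is a
component of $F$ through at most two singular points. For a ruling, the
canonical degree of a fibre is $-2$. Hence, if $B$ is reducible, the
multiplicities of its $(-1)$-curves add up to at least $2$.

We prove (1) and (2) by induction on $k$. Suppose first that $V\to Z$ is a
ruling and $k=1$. If $m>0$, then the proper transform of $F$ is the only
$(-1)$-curve in $B$. So $m\le2$ and $F$ is multiple.

In all other cases choose a $(-1)$-curve in $B$. Together with the curves of
$B$ contracted by $W\to V$ it forms a negative definite configuration, so its
image in $V$ can be contracted. We get $V\to V'\to Z$, where the fibre $F'$ of
$V'\to Z$ has $k-1$ one-dimensional components and contains $m'$ singular
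points. If $k=1$, then $F'$ is a smooth point. Now $m\le m'+2\le2k$, which is
(1). Suppose that $V\to Z$ is a ruling and $m=2k$. Then $m'=2k-2$, and the
curve is contracted to a smooth point $x\in V'$. By induction the
scheme-theoretic fibre of $V'$ is $\mu G$, with $\mu>1$ and $G$ a Weil
divisor. As $G$ is Cartier at $x$, all multiplicities in $F$ are divisible by
$\mu$. This proves (2).

For (3), a component of multiplicity $1$ is never the only $(-1)$-curve of a
reducible fibre. So all other components of $B$ can be blown down one after
another. Near $F$ this gives a morphism from $V$ to a smooth surface which
contracts $k-1$ curves, and (1) applies to its fibres.
\end{proof}

\begin{proposition}\label{ruled}
Let $S$ be a normal projective surface with $\pi_1(S^0)=1$ and $b=b_2(S)$. Let
$Y\to S$ be a resolution as in Section 2, and let $Y\to C$ be a ruling. Then
$C\cong\PP^1$.
\begin{enumerate}
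\item If all exceptional curves of $Y\to S$ lie in fibres, then
$n(S)\le3b-2$.
\item If one of them is a section and the others lie in fibres, then
$n(S)\le2b+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be the normalization of the image of $Y$ in $S\times C$. It is ruled
over $C$. In case (1) we have $V=S$. In case (2) the morphism $V\to S$
contracts a section $\sigma$ and nothing else.

Let $\mu_1,\ldots,\mu_s$ be the greatest common divisors of the multiplicities
in the multiple fibres of $V\to C$. The general fibre of $S^0\to C$ is
connected, so $\pi_1(S^0)$ maps onto the orbifold fundamental group of
$(C;\mu_1,\ldots,\mu_s)$. That group is therefore trivial, which forces
$C\cong\PP^1$ and $s\le2$.

Write $k_F$ for the number of components of a fibre $F$ of $V\to C$. Counting
fibre components on $Y$ and using Lemma \ref{top}(1), we see that
$\sum_F(k_F-1)$ equals $b-2$ in case (1) and $b-1$ in case (2).

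(1) By Lemma \ref{fibre}, a fibre which is not multiple contains no singular
point if $k_F=1$, and at most $2k_F-1\le3(k_F-1)$ singular points if
$k_F\ge2$. A multiple fibre contains at most $2(k_F-1)+2$. Hence
$n(S)\le3(b-2)+4$.

(2) If $\sigma$ meets $F$ at a smooth point of $V$, then $F$ has a component
of multiplicity $1$. Otherwise one of the singular points in $F$ lies on
$\sigma$. So by Lemma \ref{fibre}, the number of singular points in
$F\setminus\sigma$ is at most $2(k_F-1)$ if $F$ is not multiple, and at most
$2(k_F-1)+1$ if it is. Adding the image of $\sigma$, we get
$n(S)\le2(b-1)+2+1$.
\end{proof}

\section{Surfaces with $b_2=2$ and six singular points}

The goal of this section is the following statement.

\begin{proposition}\label{six}
Let $S$ be a projective surface with quotient singularities such that
$b_2(S)=2$, $n(S)=6$, $H_1(S^0,\ZZ)=0$ and $K_S$ is nef. Then $\pi_1(S^0)$ has
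an irreducible representation of rank $3$.
\end{proposition}

We fix such a surface $S$. Its minimal resolution has $q=0$, and it has
$p_g=0$ because $2p_g+1\le b_2(S)$. In particular $\chi(\OO_S)=1$.

\begin{lemma}\label{types}
We have $K_S^2=\frac2{15}$ and $\eorb(S)=\frac1{15}$. The singularities of $S$
are $2A_1$, $\frac13(1,1)$, $\frac13(1,2)$, together with either
$\frac15(1,1)$ and $\frac15(1,4)$, or two points of type $\frac15(1,2)$.
\end{lemma}

\begin{proof}
By Theorem \ref{bmy}, $\eorb(S)=\sum_x1/|G_x|-2\ge0$. By Lemma \ref{top}(2)
there are at least four odd points, and at most two points of order $3$.
Choose four odd points. They contribute at most
$\frac23+\frac25=\frac{16}{15}$ to the sum, so the other two points have order
$2$. The four odd points then contribute at least $1$. Hence their orders are
$(3,3,5,5)$ or $(3,3,5,7)$. In both cases
$$0\le K_S^2\le3\eorb(S)\le\tfrac15.$$

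Let $f\colon Y\to S$ be the minimal resolution, write
$K_Y=f^*K_S-\sum_x\Delta_x$, and let $l_x$ be the number of curves over $x$.
Noether's formula gives $K_S^2=8-\sum_x\mu_x$, where $\mu_x=l_x+\Delta_x^2$.
In terms of Hirzebruch--Jung continued fractions, $\mu_x=l_x$ for
$[2,\ldots,2]$, and the other values we need are
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
x&[3]&[5]&[3,2]&[7]&[4,2]&[3,2,2]\\ \hline
\mu_x&\frac23&-\frac45&\frac85&-\frac{18}7&\frac67&\frac{18}7
\end{array}$$
Subtracting from $8$ the contributions of five points of orders $2,2,3,3,5$,
we obtain one of the numbers
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&[5]&[3,2]&[2,2,2,2]\\ \hline
{[3]},\,[3]&\frac{82}{15}&\frac{46}{15}&\frac23\\
{[3]},\,[2,2]&\frac{62}{15}&\frac{26}{15}&-\frac23\\
{[2,2]},\,[2,2]&\frac{14}5&\frac25&-2
\end{array}$$
The sixth point has
$\mu_x\in\{-\frac45,\frac85,4,-\frac{18}7,\frac67,\frac{18}7,6\}$. The
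difference lies in $[0,\frac15]$ only for the three entries of the middle row,
with $\mu_x=4,\frac85,-\frac45$ respectively. In each case it equals
$\frac2{15}$.
\end{proof}

\begin{lemma}\label{lattice}
The group $\Cl(S)$ has a basis $H,H'$ with
$$H^2=\tfrac1{30},\qquad H'^2=-\tfrac1{30},\qquad HH'=0,\qquad K_S=2H.$$
The class $L=H+H'$ is not Cartier at any of the six singular points.
\end{lemma}

\begin{proof}
By Lemma \ref{class}, $\Cl(S)\cong\ZZ^2$ and
$\Cl(S)/\Pic(S)\cong(\ZZ/30)^2$. So $\Pic(S)=30\Cl(S)$, and
$\langle A,B\rangle=30AB$ is an integral unimodular form on $\Cl(S)$ of
signature $(1,1)$.

For $p=2,3,5$, the plane $\Cl(S)/p\Cl(S)$ is the sum of the local class groups
at the two points of order $p$. By Lemma \ref{class} neither of these two
lines is isotropic for $\langle\ ,\ \rangle$ modulo $p$. Taking $p=2$, we see
that the form is odd. Hence it is diagonal in some basis $H,H'$. Writing
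$K_S=xH+yH'$, we get $x^2-y^2=4$, so $K_S=2H$ after a change of sign.

The class $L$ is nonzero and isotropic modulo $p$. It therefore lies on
neither of the two lines, that is, both of its local components are nonzero.
\end{proof}

\begin{lemma}\label{rr}
We have $\chi(\Omega(L))=1$.
\end{lemma}

\begin{proof}
At a point $x$ of type $\frac1m(1,q)$, let $\zeta\in\mu_m$ act on $\Omega_x$
with eigenvalues $\zeta,\zeta^q$, and on the fibre of $\OO(L)$ by $\zeta^w$.
By Lemma \ref{lattice}, $w\not\equiv0\pmod m$.

Apply Theorem \ref{orb}(1) to the alternating sum of the bundles
$(\wedge^i\Omega)(L)$. The integral is $\eorb(S)$, and the local term at $x$
is $\frac1m\sum_{\zeta\ne1}\zeta^w=-\frac1m$. By Serre duality
$\chi(K_S+L)=\chi(-L)$. Hence
\begin{equation}\label{euler}
\chi(L)-\chi(\Omega(L))+\chi(-L)=e(S)-6=-2.
\end{equation}
A second application of Theorem \ref{orb}(1) gives
$$\chi(L)+\chi(-L)=2\chi(\OO_S)+L^2+\sum_xc_x,\qquad
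c_x=\frac1m\sum_{\zeta\ne1}
\frac{\zeta^{-w}(1-\zeta^w)^2}{(1-\zeta)(1-\zeta^q)}.$$
Choose representatives $0<w,w'<m$ with $qw'\equiv w\pmod m$. Expanding the two
geometric sums, we find
$$c_x=\#\{(i,j)\mid 0\le i<w,\ 0\le j<w',\ i+qj\equiv w \bmod m\}-\frac{ww'}m.$$
The values are
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
&A_1&\frac13(1,1)&\frac13(1,2)&\frac15(1,1)&\frac15(1,4)&\frac15(1,2)\\ \hline
w\equiv\pm1&-\frac12&-\frac13&-\frac23&-\frac15&-\frac45&-\frac35\\
w\equiv\pm2\ (m=5)&&&&\frac15&-\frac65&-\frac25
\end{array}$$
The points of orders $2$ and $3$ contribute $-2$ in total, and $L^2=0$. So
$\chi(L)+\chi(-L)$ is the sum of $c_x$ over the two points of order $5$. For
either pair in Lemma \ref{types}, the only integer that this sum can equal is
$-1$. Now \eqref{euler} gives the result.
\end{proof}

\begin{lemma}\label{foliation}
There is a line subbundle $\OO(N)\subset\Omega$ with $N=H+H'$ or $N=H-H'$.
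\end{lemma}

\begin{proof}
Since $\Omega^\vee(K_S)\cong\Omega$, the space $H^2(\Omega(L))$ is dual to
$H^0(\Omega(-L))$. By Lemma \ref{rr}, one of $\OO(L)$, $\OO(-L)$ has a nonzero
map to $\Omega$. Let $\OO(N)\subset\Omega$ be the saturation of its image, and
write $N=xH+yH'$. Then $N=\pm L+C$ with $C\ge0$. As $H$ is nef,
$$x=30HN\ge-1.$$

The corresponding section of $\Omega(-N)$ has isolated zeros. A zero at a
point of order $m$ contributes a positive multiple of $\frac1m$ to
$$c_2(\Omega(-N))=\eorb(S)-K_SN+N^2=\frac{(x-1)^2+1-y^2}{30}.$$
Here $m\le5$, with $m=1$ at a smooth point. So if the section has a zero, then
$(x-1)^2\ge5+y^2$. Since $x\ge-1$, this implies $x\ge4$ and $x>|y|$. Then
$N^2>0$ and $NK_S>0$, so $N$ is big, contrary to Theorem \ref{orb}(2).

Thus the section has no zeros, and $y^2-(x-1)^2=1$. This gives $x=1$ and
$y=\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
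We use Simpson's construction of a Higgs bundle from a subsheaf of $\Omega$
\cite{Sim}. Put $V=\OO(N)\oplus\OO\oplus\OO(-N)$. The inclusion
$\OO(N)\subset\Omega$ gives maps
$$\OO(N)\to\OO\otimes\Omega,\qquad \OO\to\OO(-N)\otimes\Omega.$$
They define $\theta\colon V\to V\otimes\Omega$, and $\theta\wedge\theta=0$
because $\OO(N)$ has rank one. The proper nonzero saturated $\theta$-invariant
subsheaves of $V$ are $\OO(-N)$ and $\OO\oplus\OO(-N)$. Since $N^2=0$ and
$NK_S>0$, the class $N$ has positive degree for every ample class. So
$(V,\theta)$ is stable. Finally $\mathrm{ch}_1(V)=0$ and
$\mathrm{ch}_2(V)=N^2=0$, and Theorem \ref{orb}(3) applies.
\end{proof}

\begin{remark}
Let the icosahedral group $\mathfrak A_5$ act diagonally on
$\PP^1\times\PP^1$. The quotient has $b_2=2$ and $K^2=\frac2{15}$, and its
singularities are those of the first case of Lemma \ref{types}. Its smooth
locus has fundamental group $\mathfrak A_5$, so $H_1=0$. Its canonical divisor
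is anti-ample. Thus the data in Lemma \ref{types} cannot be excluded by
conditions on the lattice alone.
\end{remark}

\section{Surfaces with at least $2b_2+2$ singular points}

Theorems \ref{main} and \ref{normal} will both follow from the next result.

\begin{theorem}\label{structure}
Let $S$ be a normal projective surface with $\pi_1(S^0)=1$. Put $b=b_2(S)$,
and assume that $n(S)\ge2b+2$. Then one of the following holds.
\begin{enumerate}
\item There is a ruling $S\to\PP^1$.
\item We have $n(S)=2b+2$, and there is a birational morphism $S\to S'$ which
contracts curves only to smooth points, such that $b_2(S')=1$. The surface
$S'$ has four singular points: three cyclic singularities of orders $2,3,5$,
and one non-quotient singularity.
\end{enumerate}
\end{theorem}

We argue by induction on $b$. Suppose that a birational morphism $S\to S'$
contracts a connected curve with $k\ge1$ components to a smooth point, and is
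an isomorphism elsewhere. The surface $S'$ is projective, since the image of a
general hyperplane section of $S$ is Cartier and satisfies the
Nakai--Moishezon criterion. The map $\pi_1(S^0)\to\pi_1(S'^0)$ is onto. We have
$b_2(S')=b-k$ by Lemma \ref{top}(1), and $n(S')\ge n(S)-2k$ by Lemma
\ref{fibre}(1). So the theorem holds for $S'$ by induction, and then it holds
for $S$. We may therefore assume:
\begin{equation}\label{minimal}
\text{no curve on $S$ can be contracted to a smooth point.}
\end{equation}

Let $X\to S$ be a resolution of the non-quotient singularities only, whose
reduced exceptional divisor $D$ has simple normal crossings. The pair $(X,D)$
is dlt. Run a $(K_X+D)$-minimal model program \cite{KoM}:
$$(X,D)=(X_0,D_0)\to(X_1,D_1)\to\cdots\to(X_l,D_l)=(T,B).$$
Every $X_i$ has quotient singularities.

\begin{lemma}\label{new}
Let $x\in X_i\setminus D_i$, and suppose that its preimage $\Gamma$ in $X$ is
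a curve. Then $\Gamma\not\subset D$, the point $x$ is singular, and $b\ge2$.
\end{lemma}

\begin{proof}
As $x\notin D_i$, the curve $\Gamma$ contains every connected component of $D$
that it meets. If $\Gamma\subset D$, then $(X_i,x)$ is one of the non-quotient
singularities of $S$, which is impossible. So the image of $\Gamma$ in $S$ is
a curve, and it can be contracted to a point isomorphic to $(X_i,x)$. By
\eqref{minimal} this point is singular. On a resolution of $S$, the components
of this curve and all the exceptional curves span a negative definite lattice.
Hence $b\ge2$ by Lemma \ref{top}(1).
\end{proof}

\begin{notation}
Let $c_i$ be the number of connected components of $D_i$, and put
$$n_i=n(X_i\setminus D_i)+c_i,\qquad e_i=e(X_i\setminus D_i)+c_i.$$
Thus $n_0=n(S)$ and $e_0=b+2$. Let $\nu$ be the number of steps of the program
in which the contracted curve is not contained in the boundary.
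\end{notation}

\begin{lemma}\label{steps}
We have $n_l\ge n(S)-\nu$ and $e_l=b+2-\nu$.
\end{lemma}

\begin{proof}
Let $E$ be the curve contracted by $X_i\to X_{i+1}$.

Suppose that $E\subset D_i$. If $E$ is a connected component of $D_i$, then by
Lemma \ref{new} it is replaced by a singular point. Otherwise neither
$X_i\setminus D_i$ nor $c_i$ changes. In both cases $n_{i+1}=n_i$ and
$e_{i+1}=e_i$.

Suppose that $E\not\subset D_i$. Then $K_{X_i}E<0$. So the proper transform of
$E$ on the minimal resolution is a $(-1)$-curve, and $K_{X_i}E\ge-1$. The
image of $E$ is a smooth point or a rational singularity, so on every
resolution the curves over it form a tree with simple normal crossings. As in
Lemma \ref{fibre}, it follows that $E$ is homeomorphic to $\PP^1$ and contains
at most two singular points (compare \cite{LX}, Lemma 3.2).

If $E\cap D_i=\emptyset$, then $E$ is replaced by one singular point, by Lemma
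\ref{new}. If $E$ meets $D_i$, then $E\cap D_i$ is a single point by the
connectedness theorem (\cite{KoM}, Theorem 5.48). This point is singular,
because $D_iE<-K_{X_i}E\le1$. So the step removes from $X_i\setminus D_i$ a
copy of $\mathbb{C}$ containing at most one singular point, and $c_{i+1}=c_i$.
In both cases $n_{i+1}\ge n_i-1$ and $e_{i+1}=e_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose first that the program ends with a ruling of $T$. A general fibre $F$
has $(K_T+B)F<0$, so $BF\le1$. The ruling lifts to a resolution of $X$. If
$BF=1$, then Proposition \ref{ruled}(2) contradicts $n(S)\ge2b+2$. If $BF=0$,
then the ruling descends to $S$, and (1) holds.

Otherwise $K_T+B$ is nef, or $\rho(T)=1$ and $-(K_T+B)$ is ample. By Theorem
\ref{bmy}, $\eorb(T\setminus B)\ge0$. Put $c=c_l$ and
$$\delta=\frac c2+\sum_{x\in\mathrm{Sing}(T\setminus B)}
\Bigl(\frac12-\frac1{|G_x|}\Bigr).$$
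All terms are nonnegative, and $\eorb(T\setminus B)=e_l-\frac12n_l-\delta$. By
Lemma \ref{steps},
\begin{equation}\label{delta}
\delta\le b+2-\frac{n(S)+\nu}2\le1-\frac\nu2.
\end{equation}
In particular $\nu\le2$.

Call a singular point of $T\setminus B$ \emph{new} if its preimage in $X$ is a
curve, and \emph{old} otherwise. The old points are quotient singularities of
$S$. Let $t$ be the number of new points, so that $t\le\nu$ by Lemma
\ref{new}. Let $s$ be the number of odd old points. Lemma \ref{top}(2) with
$p=2$ gives
\begin{equation}\label{odd}
s\ge(n_l-t-c)-b\ge b+2-\nu-t-c.
\end{equation}
An odd point contributes $\frac16$ to $\delta$ if it has order $3$, and at
least $\frac3{10}$ otherwise. By Lemma \ref{top}(2) with $p=3$, at most $b$
old points have order $3$.

\medskip
\emph{Case $\nu=2$.} Here $\delta=0$, so $c=s=0$, and \eqref{odd} gives
$b\le2$. Then $e(T)=e_l=b\le2$, contrary to Lemma \ref{top}(1).

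\medskip
\emph{Case $\nu=1$, $c\ge1$.} By \eqref{delta} we have $c=1$ and $s=0$. Then
\eqref{odd} gives $b\le t\le1$. So $b=t=1$, contrary to Lemma \ref{new}.

\medskip
\emph{Case $\nu=1$, $c=0$.} Now $X\to T$ factors through $S$, there is exactly
one new point $x$, and $b_2(T)=b-1$. We have $s\ge b$ and $\delta\le\frac12$,
so $b$ is $2$ or $3$.

If $b=2$, then $T$ has the Betti numbers of $\PP^2$ and at least five singular
points, two of them odd. This contradicts Theorem \ref{planes}(1).

If $b=3$, then $T$ has three points of order $3$, and $x$ has order $2$. The
birational morphism $S^0\to T^0\cup\{x\}$ shows that $T^0\cup\{x\}$ is simply
connected. By van Kampen's theorem, $\pi_1(T^0)$ is normally generated by the
image of $G_x$. Hence $H_1(T^0,\FF_3)=0$. Since $b_2(T)=2$, this contradicts
Lemma \ref{top}(2).

\medskip
\emph{Case $\nu=0$, $c\ge1$.} If $c\ge2$, then \eqref{delta} gives $c=2$ and
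$s=0$, contrary to \eqref{odd}. So $c=1$, $s\ge b+1$, and
$$\frac12+\frac b6+\frac3{10}\le\delta\le1.$$
Hence $b=1$, and $n(S)=4$ by \eqref{delta}. Thus $S$ has one non-quotient
singularity and three quotient singularities, which satisfy
$\sum1/|G_x|\ge1$. Two of the three are odd, and at most one has order $3$. So
their orders are $2,3,5$, and (2) holds.

\medskip
\emph{Case $\nu=0$, $c=0$.} Here $t=0$ and $T=S$. We have $s\ge b+2$, so
$$\frac b6+\frac35\le\delta\le1.$$
Hence $b\le2$. Theorem \ref{planes}(2) excludes $b=1$. If $b=2$, then $n(S)=6$
by \eqref{delta}. Also $K_S$ is nef, since a log del Pezzo surface of Picard
number one has $b_2=1$. By Proposition \ref{six}, $\pi_1(S^0)\ne1$, a
contradiction.
\end{proof}

In case (1) of Theorem \ref{structure} we have $n(S)\le3b-2$ by Proposition
\ref{ruled}(1). In case (2) we have $n(S)=2b+2$, and $S$ has a non-quotient
singularity. Theorems \ref{main} and \ref{normal} follow.

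\begin{remark}
The proof also describes equality. Let $b\ge5$, or let $b=4$ and the
singularities be quotient. If $n(S)=3b-2$, then $S$ is ruled, and its singular
fibres are two irreducible multiple fibres with two singular points each and
$b-2$ fibres with two components and three singular points each.
\end{remark}

\section{Examples with the maximal number of singular points}

For $b\ge1$, choose $b-1$ distinct smooth points of the weighted projective
plane $\PP(3,5,7)$, and blow up each of them with weights $(3,5)$. Call the
result $P(b)$. Each blow-up raises $b_2$ by one and creates two cyclic
singularities, of orders $3$ and $5$. So
$$b_2(P(b))=b,\qquad n(P(b))=2b+1.$$
The smooth locus of $P(b)$ is simply connected, because it has a Zariski open
subset isomorphic to $\PP(3,5,7)^0$ minus finitely many points.

For $b\ge2$, take $\PP^1\times\PP^1$ with affine coordinates $(t,y)$, and
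distinct numbers $t_1,\ldots,t_b$. Near the fibre $t=t_i$, the surface is
toric in the coordinates $(t-t_i,y)$, with rays $(0,1)$, $(1,0)$, $(0,-1)$. We
modify this fibre by replacing the ray $(1,0)$ as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
i&\text{new rays}&\text{fibre on the minimal resolution}&\text{orders}\\ \hline
1&(3,1)&[2,2,1,3]&3,\,3\\
2&(5,1)&[2,2,2,2,1,5]&5,\,5\\
\ge3&(3,1),\,(5,-2)&[2,2,1,6,2,1,3,2]&3,\,11,\,5
\end{array}$$
In other words, we blow up the fibre to a chain of curves whose
self-intersections are the negatives of the listed numbers, and contract all
of them except the $(-1)$-curves. The last column gives the orders of the
resulting cyclic singularities. We obtain a projective rational surface $R(b)$
with
$$b_2(R(b))=b,\qquad n(R(b))=4+3(b-2)=3b-2.$$

The smooth locus of $R(b)$ contains
$(\PP^1\setminus\{t_1,\ldots,t_b\})\times\PP^1$ as a Zariski open subset. So
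its fundamental group is generated by loops $\gamma_i$ around the points
$t_i$, with $\gamma_1\cdots\gamma_b=1$. A ray $(a,a')$ over $t_i$ is a fibre
component of multiplicity $a$, and gives the relation $\gamma_i^a=1$. Thus
$\gamma_i=1$ for $i\ge3$. Then $\gamma_1=\gamma_2^{-1}$ has order dividing
both $3$ and $5$, so the group is trivial.

The surfaces $P(b)$ and $R(b)$ prove Theorem \ref{sharp}.

\begin{remark}
For $b_2=1$ and cyclic singularities, the hypothesis $\pi_1(S^0)=1$ can be
weakened to $H_1(S^0,\ZZ)=0$ \cite{JPP}. This fails for $b_2=2$. Modify any
number of fibres using single rays $(a_i,1)$, with the $a_i\ge2$ pairwise
coprime. Then $b_2=2$ and $H_1(S^0,\ZZ)=0$, while each modified fibre contains
two singular points.
\end{remark}

\section{Pseudofree Sasakian structures}

Let $M$ be a closed simply connected $5$-manifold with a pseudofree Sasakian
structure. The orbit space $S$ is a projective surface with one cyclic
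singularity for each exceptional orbit. Conversely, let $S$ be a projective
surface with cyclic singularities, and let $L\in\Cl(S)$ be an ample class which
generates every local class group. Then the unit circle bundle $M$ of the
orbifold line bundle $\OO(-L)$ is a smooth manifold with a pseudofree Sasakian
structure and $n(S)$ exceptional orbits. See \cite{BG}, Chapter 7, for both
statements.

The exceptional orbits have codimension $4$, so removing them does not change
$\pi_1(M)$ or $\pi_2(M)$. What remains is a circle bundle over $S^0$. By its
homotopy sequence, $M$ is simply connected if and only if $\pi_1(S^0)=1$ and
$L$ is primitive in $H^2(S^0,\ZZ)$. In that case
$$H_2(M,\ZZ)=\ker\bigl(L\colon H_2(S^0,\ZZ)\to\ZZ\bigr).$$
The group $H_2(S^0,\ZZ)\cong H^2(S,\ZZ)$ is free, because $H_1(S,\ZZ)=0$. So
$H_2(M,\ZZ)$ is free of rank $k=b_2(S)-1$. The upper bound in Theorem
\ref{sasaki} now follows from Theorem \ref{main}.

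It remains to attain the bound on each manifold. By \cite{Sma,Bar}, a closed
simply connected $5$-manifold with $H_2\cong\ZZ^k$ is determined by $k$ and by
whether it is spin. The manifold $M$ above is spin if and only if $K_S$ is
congruent to $0$ or to $L$ modulo $2$. For $k=0$ we take $\PP(3,5,7)$ and
$L=\OO(1)$. For $k\ge1$ let $S$ be $P(b)$ or $R(b)$, where $b=k+1$.

\begin{lemma}\label{parity}
The class $K_S$ is not divisible by $2$ in $\Cl(S)$.
\end{lemma}

\begin{proof}
For $P(b)$, push forward to $\PP(3,5,7)$, whose canonical class has degree
$-15$.

The group $\Cl(R(b))$ is generated by the sections $\sigma_0=(y=0)$ and
$\sigma_\infty=(y=\infty)$, a general fibre $F$, and the components $E$ of the
modified fibres. Let $(a_E,a'_E)$ be the ray of $E$. The relations are
$\sum a_EE=F$, summed over one modified fibre, and
$\sigma_0-\sigma_\infty+\sum a'_EE=0$, summed over all $E$. We have
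$$K_{R(b)}=-\sigma_0-\sigma_\infty-\sum E+(b-2)F.$$
We need $R(b)$ only for $b\ge4$, and assume this from now on. Send $\sigma_0$
and the two components over $t_3$ to $1\in\ZZ/2$, and the other generators to
$0$. This respects the relations and sends $K_{R(b)}$ to $1$.
\end{proof}

Let $d$ be the product of the orders of the singular points of $S$; it is odd.
By Lemma \ref{class} there is a class $L_1\in\Cl(S)\cong\ZZ^b$ which generates
every local class group. Fix any nonzero $L_2\in\Cl(S)/2\Cl(S)$. The
conditions
$$L\equiv L_1\pmod d,\qquad L\equiv L_2\pmod 2$$
define a residue class modulo $2d$ which is nonzero modulo every prime factor
of $2d$. Since $b\ge2$, such a class contains primitive vectors in every open
cone, and in particular in the ample cone. Choose such an $L$. By Lemma
\ref{parity} we may take $L_2=K_S$ modulo $2$, and then $M$ is spin. Any other
nonzero $L_2$ gives the non-spin manifold. This finishes the proof of Theorem
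\ref{sasaki}.

\begin{remark}\label{smooth}
Form the connected sum of $k+1$ copies of $\PP(3,5,7)$ at smooth points, and
take the circle bundle whose Euler class is the sum of the $k+1$ generators.
This is a simply connected $5$-manifold with $H_2\cong\ZZ^k$, carrying a
smooth pseudofree action with $3k+3$ exceptional orbits. For $k\ge1$ this
number exceeds the bound in Theorem \ref{sasaki}. It is natural to ask whether
$3k+3$ is the maximum for smooth actions when $k\ge1$.
\end{remark}

\end{document}
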